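\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bigO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\allowdisplaybreaks

\title{Merging Singularities and the Painlev\'e V Equation\\ without Steepest Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Claeys and Fahs on the partition function and the correlation kernel of the Hermitian ensembles $Z_n^{-1}|\det(M^2-tI)|^\alpha e^{-n\Tr V(M)}dM$, as $n\to\infty$ and $t\to0$ at any relative speed. Near the origin, the matrix of orthogonal polynomials is exactly an analytic factor times the solution of a Painlev\'e~V model problem. It turns out that this factor only has to be bounded, and bounds follow from two $L^2$ extremal properties. No steepest descent analysis is used, for the polynomials or for the model problem. One argument covers both signs of $t$ and all $\alpha>-1/2$. This includes the case $t>0$, $\alpha<0$, in which Claeys and Fahs left the expansion of the partition function unproved.

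\medskip\noindent
\emph{Key words:} random matrices; Painlev\'e V; Hankel determinants; extremal problems
\end{abstract}

\section{Introduction}

Fix $\alpha>-1/2$ and a real analytic function $V$ on $\R$ with $V(x)/\log(1+x^2)\to+\infty$ as $|x|\to\infty$. For $t\in\R$, let $M$ be an $n\times n$ Hermitian matrix with law
\[
\frac1{Z_n}\big|\det(M^2-tI)\big|^\alpha e^{-n\Tr V(M)}dM .
\]
The partition function of its eigenvalues is
\begin{equation}\label{Z}
\widehat Z_n(t)=\int_{\R^n}\prod_{i<j}(x_j-x_i)^2\prod_{j=1}^nw(x_j)\,dx_j,\qquad w(x)=|x^2-t|^\alpha e^{-nV(x)} .
\end{equation}
Let $p_k(x)=\kappa_kx^k+\cdots$, $\kappa_k>0$, be the orthonormal polynomials for $w$, and put $\gamma=\kappa_{n-1}/\kappa_n$. The eigenvalues form a determinantal process with kernel
\begin{equation}\label{CD}
K_n(x,y)=\sqrt{w(x)w(y)}\;\gamma\,\frac{p_n(x)p_{n-1}(y)-p_{n-1}(x)p_n(y)}{x-y}.
\end{equation}
The weight is singular at $\pm z_0$, where $z_0=\sqrt t$ if $t>0$ and $z_0=i\sqrt{-t}$ if $t<0$. Claeys and Fahs~\cite{CF} showed that the fifth Painlev\'e equation governs $\widehat Z_n$ and $K_n$ when these two points merge in the bulk of the spectrum. Our purpose is to prove their two theorems in a simpler way.

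\subsection{Statement of results}

Let $\mu_V$ be the equilibrium measure of $V$ and let $U(z)=\int\log|z-y|\,d\mu_V(y)$. As in~\cite{CF}, $V$ is one-cut regular with the origin in the bulk. What we use of this hypothesis is that
\begin{equation}\label{density}
d\mu_V(x)=\psi_V(x)dx=h(x)\sqrt{(b-x)(x-a)}\,dx\quad\text{on }[a,b],\qquad a<0<b,
\end{equation}
with $h$ real analytic and positive on $[a,b]$. The results are unchanged if a constant is added to $V$, so we may write the Euler--Lagrange conditions~\cite{ST} as
\begin{equation}\label{EL}
2U=V\quad\text{on }[a,b],\qquad 2U\le V\quad\text{on }\R .
\end{equation}

\subsubsection*{Painlev\'e V functions}

The results involve two solutions of the $\sigma$-form of Painlev\'e~V,
\[
(s\sigma'')^2=\big(\sigma-s\sigma'+2(\sigma')^2+2\alpha\sigma'\big)^2-4(\sigma')^2(\sigma'+\alpha)^2 .
\]
The solution $\sigma^-_\alpha(s)$, $s\in(0,\infty)$, was constructed by Claeys, Its and Krasovsky~\cite{CIK}, and the solution $\sigma_\alpha^+(s)$, $s\in-i(0,\infty)$, by Claeys and Krasovsky~\cite{CK}. We normalize them as in~\cite{CF}. They are defined by Riemann--Hilbert (RH) problems, which also define a kernel $\mathbb K^{\rm PV}_\alpha(u,v;\tau)$ for real $\tau\ne0$. The definitions are recalled in \eqref{defsigma} and \eqref{defK}.

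\subsubsection*{Asymptotics for the partition function}

\begin{Thm}\label{thmZ}
Let $\alpha>-1/2$, let $V$ be as above, and set
\[
s_{n,t}=-2\pi i n\int_{-z_0}^{z_0}\psi_V(z)\,dz ,
\]
with $\psi_V$ continued analytically near $0$. There are $n_0,t_0>0$ such that, uniformly for $n\ge n_0$ and $0<\pm t\le t_0$,
\begin{align}
\log\widehat Z_n(t)={}&\log\widehat Z_n(0)+\int_0^{s_{n,t}}\frac{\sigma_\alpha^\pm(s)-\alpha^2}{s}\,ds+\frac{\alpha s_{n,t}}2\nonumber\\
&+\frac{n\alpha}2\big(V(z_0)+V(-z_0)-2V(0)\big)+\bigO\big(|t|^{1/2}\big)+\bigO\big(n^{-1}\big).\label{main}
\end{align}
\end{Thm}

\begin{Remark}
This is \cite[Theorem 1.1]{CF}, where $\alpha>0$ is assumed if $t>0$. For $t>0$ and $-1/2<\alpha<0$, the expansion with error $o(1)$ was conjectured in \cite[Remark 1.3]{CF}.
\end{Remark}

\subsubsection*{Asymptotics for the correlation kernel near 0}

The sine kernel and the Bessel kernel of~\cite{KV} are
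\begin{gather*}
\mathbb K^{\sin}(u,v)=\frac{\sin\pi(u-v)}{\pi(u-v)},\\
\mathbb K^{\rm Bessel}_\alpha(u,v)=\pi\sqrt u\sqrt v\;\frac{J_{\alpha+\frac12}(\pi u)J_{\alpha-\frac12}(\pi v)-J_{\alpha-\frac12}(\pi u)J_{\alpha+\frac12}(\pi v)}{2(u-v)}.
\end{gather*}
For $u,v>0$ the latter is $|uv|^\alpha$ times an entire function, and this form defines it for other real $u,v$.

\begin{Thm}\label{thmK}
Let $\alpha$ and $V$ be as above, and set $\tau_{n,t}=16\pi^2\psi_V(0)^2n^2t$. As $n\to\infty$ and $t\to0$,
\[
\frac1{n\psi_V(0)}K_n\Big(\frac u{n\psi_V(0)},\frac v{n\psi_V(0)}\Big)\longrightarrow
\begin{cases}
\mathbb K^{\sin}(u,v)&\text{if }\tau_{n,t}\to\pm\infty,\\
\mathbb K_\alpha^{\rm Bessel}(u,v)&\text{if }\tau_{n,t}\to0,\\
\mathbb K_\alpha^{\rm PV}(u,v;\tau)&\text{if }\tau_{n,t}\to\tau\in\R\setminus\{0\}.
\end{cases}
\]
The convergence is locally uniform in $u,v\in\R$. If $\alpha<0$, we exclude the points where the limit is singular: $0$ in the second case, and $\pm\sqrt\tau/(4\pi)$ in the third case when $\tau>0$.
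\end{Thm}

This is \cite[Theorem 1.7]{CF}; the points $\pm\sqrt\tau/4$ given there are the singularities in the variable~$\pi u$.

\begin{Remark}
The proof in~\cite{CF} consists of two Deift--Zhou steepest descent analyses, one for each sign of $t$. Each has lenses, a global parametrix, three local parametrices and a small norm problem. Uniformity in $t$ rests on four further asymptotic analyses, those of the two model problems as $s\to0$ and as $s\to\infty$ in \cite{CIK,CK}. We know of no other proof. Related later results \cite{CFWW,Fahs} also use steepest descent, while \cite{AN,CMNN} study merging singularities in the different setting of circular $\beta$-ensembles.

None of these analyses is used here. From \cite{CIK,CK} we take only the solvability of the RH problems that define $\sigma^\pm_\alpha$, with analytic dependence on $s$. All the estimates are proved below.
\end{Remark}

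\begin{Remark}
Several ingredients are borrowed. The conformal map in Section~\ref{sec4} is that of~\cite{CF}, and the factorization \eqref{factor} has the shape of their local parametrix. Proposition~\ref{propdiff} recasts their differential identity as a residue formula of Jimbo--Miwa--Ueno type~\cite{JMU}; see~\cite{BEH} for such formulas in matrix models. The proof of Proposition~\ref{propX}(1) is a continuous version of Szeg\H o's extremal argument~\cite{Sz}. Lemma~\ref{lemQ} is the center of mass discretization used by Totik~\cite{Totik}. Normal families were used for universality limits by Lubinsky~\cite{Lub}. The idea that a priori bounds can replace local parametrices appears, within the steepest descent method, in the work of Piorkowski~\cite{Pio}.
\end{Remark}

\subsection{Outline}

In Section~\ref{sec2} we write the two model problems as one, and bound its solution $X$ uniformly in the parameter. In Section~\ref{sec3} we express $t\partial_t\log\widehat Z_n$ as an integral over a fixed circle, and bound the matrix $Y$ of orthogonal polynomials on that circle. In Section~\ref{sec4} the maximum principle shows that $Y$ and $X$ differ by a bounded analytic factor, and both theorems follow. Sections \ref{secsine} and \ref{secbessel} are needed only for Theorem~\ref{thmK}.

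We write $\sigma_1=\sm{0&1\\1&0}$ and $\sigma_3=\sm{1&0\\0&-1}$. Positive constants $c$, $C$, and those implicit in $\asymp$, never depend on $n$, $t$, or the parameter $\rho$ introduced next.

\section{Model RH problem}\label{sec2}

Let $\rho\in(0,\infty)\cup i(0,\infty)$, and put
\[
s=-4i\rho,\qquad\tau=16\rho^2,\qquad\omega(x)=|x^2-\rho^2|^\alpha,\qquad\varepsilon^\pm(\lambda)=e^{\pm i\lambda}(\mp i\lambda)^\alpha,
\]
with principal branches.

\subsubsection*{RH problem for $X$}
\begin{itemize}\itemsep=0pt
\item[(a)] $X\colon\C\setminus\R\to\C^{2\times2}$ is analytic. We call its columns $F=(F_1,F_2)^T$ and $G=(G_1,G_2)^T$.
\item[(b)] On $\R\setminus\{\pm\rho\}$, $X$ has continuous boundary values, with $F_+=F_-$ and $G_+-G_-=\omega F$.
\item[(c)] For some matrix $X_1$, as $\lambda\to\infty$ with $\rho$ fixed,
\[
X(\lambda)=\Big(I+\frac{X_1}\lambda+\bigO(\lambda^{-2})\Big)\times
\begin{cases}
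\begin{pmatrix}1/\varepsilon^-&\varepsilon^+\\-1/\varepsilon^+&0\end{pmatrix},&\Im\lambda>0,\\[4mm]
\begin{pmatrix}1/\varepsilon^-&0\\-1/\varepsilon^+&\varepsilon^-\end{pmatrix},&\Im\lambda<0.
\end{cases}
\]
\item[(d)] If $\rho$ is real, then $F=\bigO(1)$ and $G=\bigO(|\lambda\mp\rho|^{-1/2})$ as $\lambda\to\pm\rho$.
\end{itemize}

The branch cuts in (c) affect only exponentially small terms. The column $F$ is entire, of exponential type at most $1$. By Liouville's theorem, $\det X=1$ and the solution is unique. Uniqueness gives
\begin{equation}\label{sym}
X(\lambda)=-\sigma_1\overline{X(\bar\lambda)}\sigma_3=-\sigma_1X(-\lambda)\sigma_3 .
\end{equation}
In particular $F_1=-\overline{F_2}$ on $\R$.

\subsection{Relation with Painlev\'e V}\label{secdict}

This is the model problem of \cite{CIK} (for imaginary $\rho$) and of \cite{CK} (for real $\rho$), with the contour folded onto the real line. Here is the change of notation. Denote the solutions of those problems by $\Psi^-(\zeta;s)$ and $\Psi^+(\zeta;s)$, normalized as in \cite[Sections 2 and 3]{CF}:
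\[
\Psi^\pm(\zeta;s)=\Big(I+\frac1\zeta\begin{pmatrix}q(s)&*\\ *&-q(s)\end{pmatrix}+\bigO(\zeta^{-2})\Big)e^{-s\zeta\sigma_3/2},\qquad\zeta\to\infty .
\]
For $\alpha>-1/2$ they exist for every $s\in(0,\infty)$, respectively $s\in-i(0,\infty)$, and are analytic in~$s$; see \cite[Section 1.3]{CIK} and \cite[Section 3]{CK}. The Painlev\'e functions are $\sigma^\pm_\alpha(s)=sq(s)-\alpha s/2$.

Let $\chi=e^{\mp\pi i\alpha\sigma_3/2}$ for $\pm\Re\lambda>\Re\rho$, let $\chi=I$ for $|\Re\lambda|<\Re\rho$, and set
\[
\Psi(\lambda)=e^{s\sigma_3/4}\,\Psi^\pm\Big(\frac12+\frac\lambda{2\rho};s\Big)\chi(\lambda).
\]
This function is called $\Psi^{(1)}$ or $\Psi^{(2)}$ in~\cite{CF}. Consider the two lateral sectors $|\Im\lambda|<|\Re\lambda|-\Re\rho$. With orientation from left to right, $\Psi$ has the jump $\sm{1&-1\\0&1}$ on their upper edges, $\sm{1&0\\1&1}$ on their lower edges, and $\sm{1&-1\\1&0}$ on $(-\rho,\rho)$ if $\rho$ is real. On the vertical half-lines that leave $\pm\rho$ away from $\R$, oriented upwards, its jump is $e^{\pi i\alpha\sigma_3/2}$ for real $\rho$ and $e^{\pi i\alpha\sigma_3}$ for imaginary $\rho$.

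Let $T$ equal $\sm{1&1\\-1&0}$ in the upper halves of the lateral sectors, $\sm{1&0\\-1&1}$ in their lower halves, $\sm{0&1\\-1&0}$ in the rest of the upper half-plane, and $I$ in the rest of the lower half-plane. Continue $\omega^{1/2}$ from $\R$ along vertical lines. Then
\begin{equation}\label{dict}
X=\Psi\,T\,\omega^{-\sigma_3/2}.
\end{equation}
Indeed, multiplying out the jumps gives (a) and (b). The matrix $e^{i\lambda\sigma_3}\chi T\omega^{-\sigma_3/2}$ equals the last factor in (c) up to a left factor $I+\bigO(\lambda^{-2})$, which gives (c) with $(X_1)_{11}=2\rho q$. For imaginary $\rho$, the local conditions on $\Psi^-$ say that \eqref{dict} is bounded at $0$ and $\pm\rho$. For real $\rho$, those on $\Psi^+$ say that $F$ is bounded and $G=\bigO(1+|\lambda\mp\rho|^\alpha)$, which gives (d).

In terms of $X$, the definitions in~\cite{CF} read
\begin{gather}
H(s):=\sigma^\pm_\alpha(s)+\frac{\alpha s}2=-2i(X_1)_{11},\label{defsigma}\\
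\mathbb K^{\rm PV}_\alpha(u,v;\tau)=\frac{\det\big(\Phi(\pi v),\Phi(\pi u)\big)}{2\pi i(u-v)},\qquad\Phi=\omega^{1/2}F.\label{defK}
\end{gather}
The vector $\Phi$ of~\cite{CF} is $e^{-s\sigma_3/4}$ times ours, which does not change the kernel.

\subsection{Uniform bounds}

Our bounds will deteriorate like a power of the distance to $\R$. A classical device repairs this.

\begin{Lemma}\label{lemdisc}
Let $f$ be analytic on $|z|\le r$ and let $k\in\mathbb N$. If $|f(z)|\le B(r/|\Im z|)^k$ for $|z|=r$, then $|f(z)|\le3^kB$ for $|z|\le r/2$.
\end{Lemma}
\begin{proof}
On the circle, $|r^2-z^2|=2r|\Im z|$. Apply the maximum principle to $(r^2-z^2)^kf(z)$.
\end{proof}

Let $\xi_1=\rho$, $\xi_2=-\rho$ if $\rho$ is real, and $\xi_1=\xi_2=-\rho$ otherwise, so that $\Im\xi_j\le0$. Define
\[
D(\lambda)=e^{i\lambda}\prod_{j=1}^2\big(-i(\lambda-\xi_j)\big)^{\alpha/2}\quad(\Im\lambda\ge0),\qquad D(\lambda)=\overline{D(\bar\lambda)}\quad(\Im\lambda<0).
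\]
Then $|D|^2=\omega$ on $\R$, and $D=\varepsilon^\pm(1+\bigO(1/\lambda))$ as $\lambda\to\infty$ with $\pm\Im\lambda>0$.

\begin{Prop}\label{propX}
There are constants $C$ and $L\ge1$, depending only on $\alpha$, such that
\begin{itemize}\itemsep=0pt
\item[$(1)$] $\|1+DF_2\|_{L^2(\R)}\le C$;
\item[$(2)$] $\|X(\lambda)D(\lambda)^{\sigma_3}\|\le C(1+|\Im\lambda|^{-2})$ whenever $\dist(\lambda,\{\pm\rho\})\ge L$.
\end{itemize}
\end{Prop}

\begin{proof}
In this proof the $\bigO$-terms may depend on $\rho$. They serve only to justify contour integrations.

We first construct an entire function $Q$ close to $1/D$. Put $\beta=\alpha/2$, take a smooth function $\chi_0$ that equals $1$ near $0$ and vanishes on $[\frac12,\infty)$, and let
\[
S(\lambda)=\frac{-i\lambda}{\Gamma(\beta+1)}\int_0^\infty e^{i\lambda y}y^\beta\chi_0(y)\,dy,\qquad Q(\lambda)=e^{-i\lambda}S(\lambda-\xi_1)S(\lambda-\xi_2).
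\]
For $\Im\lambda>0$, Euler's integral gives
\[
1-(-i\lambda)^\beta S(\lambda)=\frac{(-i\lambda)^{\beta+1}}{\Gamma(\beta+1)}\int_0^\infty e^{i\lambda y}y^\beta(1-\chi_0(y))\,dy .
\]
The left side is bounded for $|\lambda|\le1$. For $|\lambda|\ge1$, at least $\beta+2$ integrations by parts bound the right side by $C/|\lambda|$. Hence
\begin{equation}\label{DQ}
|1-D(\lambda)Q(\lambda)|\le\sum_{j=1}^2\frac C{1+|\lambda-\xi_j|},\qquad\Im\lambda\ge0 .
\end{equation}
By the Phragm\'en--Lindel\"of theorem, an entire function of exponential type at most $1$ that is $\bigO(|x|^\nu)$ as $x\to\pm\infty$ is $\bigO(|\lambda|^\nu e^{|\Im\lambda|})$ as $\lambda\to\infty$. This applies to $Q$ and $e^{i\lambda}Q$ with $\nu=-\alpha$. By (c) and \eqref{DQ}, it applies to $R=F_2+Q$ with $\nu=-\alpha-1$.

(1) Let $R^*(\lambda)=\overline{R(\bar\lambda)}$. On $\R$ we have $\overline D=D_-$, so (b) gives
\[
\int_\R(1+DF_2)\overline{DR}\,dx=\int_\R G_{2,+}R^*\,dx+\int_\R(D-G_2)_-R^*\,dx .
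\]
By (c), both $G_2$ in the upper half-plane and $D-G_2$ in the lower half-plane are $\bigO(|\lambda|^{\alpha-1}e^{-|\Im\lambda|})$. The two integrands on the right are therefore $\bigO(\lambda^{-2})$ in these half-planes, and both integrals vanish. Thus $1+DF_2$ is orthogonal to $DR$. Since $1-DQ=(1+DF_2)-DR$, Pythagoras' theorem and \eqref{DQ} give
\[
\|1+DF_2\|_{L^2}\le\|1-DQ\|_{L^2}\le C .
\]

(2) By \eqref{sym} we may assume $y=\Im\lambda>0$. From (1), $|F_1|=|F_2|$ and the Cauchy--Schwarz inequality,
\[
\mathcal P(\lambda):=\frac y\pi\int_\R\frac{|DF|(x)}{|x-\lambda|^2}\,dx\le C\big(1+y^{-1/2}\big).
\]
Cauchy's formula for $DF(\zeta)/(\zeta-\bar\lambda)$ in the upper half-plane gives $|DF|(\lambda)\le\mathcal P(\lambda)$, which bounds the first column. For the second, note that $G(\zeta)Q(\zeta)(1-e^{i(\zeta-\bar\lambda)})/(\zeta-\bar\lambda)$ is analytic off $\R$ and $\bigO(1/\zeta)$ at infinity. It is therefore the Cauchy integral of its jump. At $\zeta=\lambda$ this says that
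\[
G(\lambda)Q(\lambda)\big(1-e^{-2y}\big)=\frac y\pi\int_\R\frac{\omega(x)F(x)Q(x)\big(1-e^{i(x-\bar\lambda)}\big)}{|x-\lambda|^2}\,dx .
\]
As $\omega|FQ|=|DF||DQ|\le C|DF|$, we get $|GQ|(\lambda)\le C(1+y^{-1})\mathcal P(\lambda)$. If $L$ is large enough, \eqref{DQ} gives $|DQ|(\lambda)\ge1/2$, and the bound for $G/D$ follows.
\end{proof}

Fix from now on an exponent $\theta$ with $\max(0,-2\alpha)<\theta<1$.

\begin{Cor}\label{corX}
For each $r_0>0$ there is $C$ such that $|F(\lambda)|\le C$ and $|G(\lambda)|\le C|\Im\lambda|^{-\theta}$ whenever $|\rho|,|\lambda|\le r_0$.
\end{Cor}
\begin{proof}
Let $r_1=2r_0+L$. On the circles $|\zeta|=r_1$ and $|\zeta|=2r_1$ we have $|D|\asymp1$, so $\|X(\zeta)\|\le C|\Im\zeta|^{-2}$. Lemma~\ref{lemdisc} bounds $F$ on $|\zeta|\le r_1$. Cauchy's formula for $(r_1^2-\zeta^2)^2G(\zeta)$ in the two halves of this disk then gives
\[
|G(\lambda)|\le C+C\int_{-r_1}^{r_1}\frac{\omega(x)\,dx}{|x-\lambda|}.
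\]
Since $2\alpha/\theta>-1$, the Cauchy--Schwarz inequality bounds $\omega$ in $L^{1/\theta}(-r_1,r_1)$ uniformly in $\rho$. H\"older's inequality finishes the proof.
\end{proof}

\subsection{The Lax matrix}

Define
\begin{equation}\label{defA}
A=\Psi'\Psi^{-1}=X'X^{-1}+\frac{\alpha\lambda}{\lambda^2-\rho^2}X\sigma_3X^{-1}.
\end{equation}

\begin{Prop}\label{propA}
There are matrices $A_1$, $A_2$, independent of $\lambda$, such that
\begin{gather}
A(\lambda)=i\sigma_3+\frac{A_1}{\lambda-\rho}+\frac{A_2}{\lambda+\rho},\qquad\|A_1\|+\|A_2\|\le C\big(1+|\rho|^{-\theta}\big),\label{Aform}\\
\frac12\Tr A(\lambda)^2=-1+\frac{\alpha^2/4}{(\lambda-\rho)^2}+\frac{\alpha^2/4}{(\lambda+\rho)^2}+\frac{H(s)-\alpha^2/2}{\lambda^2-\rho^2}.\label{trA}
\end{gather}
Moreover, $A_1+A_2=\mu\sigma_1$ for a scalar $\mu$ with $|\mu|\le C(1+|\rho|)$.
\end{Prop}

\begin{proof}
The jumps of $\Psi$ are constant, so $A$ is analytic off $\pm\rho$. By (b), (d) and Cauchy's estimates it is $\bigO(|\lambda\mp\rho|^{-3/2})$ near these points, so its poles are at most simple. At infinity, write $\Psi=Ne^{i\lambda\sigma_3}\chi$ with $N=I+X_1/\lambda+\bigO(\lambda^{-2})$. This expansion can be differentiated, because the edges of the lateral sectors can be rotated slightly. From $A=N(N^{-1}N'+i\sigma_3)N^{-1}$, $\Tr X_1=0$ and \eqref{defsigma}, we get
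\[
A\to i\sigma_3,\qquad\tfrac12\Tr A^2=-1+H(s)\lambda^{-2}+\bigO(\lambda^{-3}).
\]
This gives the form of $A$. By \eqref{defA},
\begin{equation}\label{ODE}
F'=\Big(A-\frac{\alpha\lambda}{\lambda^2-\rho^2}\Big)F .
\end{equation}
Now $F(\pm\rho)\ne0$, by (d) and $\det X=1$. So the traceless matrices $A_j$ have the eigenvalue $\alpha/2$, and \eqref{trA} follows. By \eqref{sym}, $A_2=\sigma_1A_1\sigma_1$. Hence $A_1+A_2$ is traceless and commutes with $\sigma_1$, so it is a multiple of $\sigma_1$.

For the bounds, consider $\Lambda(\lambda)=(\lambda^2-\rho^2)(A(\lambda)-i\sigma_3)$. This is an affine function with slope $A_1+A_2$ and with $\Lambda(\rho)=2\rho A_1$, so it suffices to estimate it at two points. With $m=XD^{\sigma_3}$,
\[
A=m'm^{-1}+\Big(\frac{\alpha\lambda}{\lambda^2-\rho^2}-\frac{D'}D\Big)m\sigma_3m^{-1}.
\]
Proposition~\ref{propX}(2) and Cauchy's estimates on unit disks give $\|A\|\le C$ at $\rho+i(L+1)$ and $\rho+i(L+2)$. Thus $\Lambda(\rho)$ and the slope are at most $C(1+|\rho|)$. This bounds $\mu$, and it bounds $A_1$ when $|\rho|\ge1$.

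When $|\rho|\le1$, use the points $3i|\rho|$ and $4i|\rho|$. Each entry of \eqref{defA} is bilinear in $(F,F')$ and $(G,G')$. Corollary~\ref{corX} and Cauchy's estimates on disks of radius $|\rho|$ therefore give $\|A\|\le C|\rho|^{-1-\theta}$ at both points. Hence $\|\Lambda(\rho)\|\le C|\rho|^{1-\theta}$, as required.
\end{proof}

\subsection{The kernel $\mathbb K^{\rm PV}_\alpha$ as $\tau\to\pm\infty$}\label{secsine}

Let $|\rho|\to\infty$, and let $\lambda_0=o(|\rho|)$ be real. In the disk $|\lambda|\le|\rho|/2$, the vector $\Phi$ is analytic and satisfies $\Phi'=A\Phi$, with $A=i\sigma_3+\bigO(1/|\rho|)$ by \eqref{Aform}. Therefore
\[
\Phi(\lambda_0+\xi)=\big(e^{i\xi\sigma_3}+o(1)\big)\Phi(\lambda_0),
\]
locally uniformly in $\xi\in\C$. Since $\Phi_1=-\overline{\Phi_2}$ on $\R$, it follows that $|\Phi_2|=(1+o(1))|\Phi_2(\lambda_0)|$ on $[\lambda_0,\lambda_0+l]$ for every fixed $l$. By Proposition~\ref{propX}(1), this interval contains a point where $|\Phi_2|$ is within $Cl^{-1/2}$ of $1$. As $l$ is arbitrary, $|\Phi_2(\lambda_0)|\to1$, that is, $\Phi_1(\lambda_0)\Phi_2(\lambda_0)\to-1$. Thus $\Phi(\lambda_0+\cdot)$ is locally bounded, and \eqref{defK} gives
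\begin{equation}\label{limsine}
\mathbb K^{\rm PV}_\alpha\Big(\frac{\lambda_0}\pi+u,\frac{\lambda_0}\pi+v;\tau\Big)\to\mathbb K^{\sin}(u,v)
\end{equation}
locally uniformly. The diagonal $u=v$ is included, by analyticity.

\subsection{The kernel $\mathbb K^{\rm PV}_\alpha$ as $\tau\to0$}\label{secbessel}

Let $\rho\to0$. By Corollary~\ref{corX} and Proposition~\ref{propA}, every sequence of such $\rho$ has a subsequence along which $\mu\to\mu_0$ and $F\to F^0$ locally uniformly in $\C$. Since $\rho(A_1-A_2)\to0$, equation \eqref{ODE} becomes
\[
\lambda(F^0)'=(i\lambda\sigma_3+\mu_0\sigma_1-\alpha)F^0 .
\]
From $\det X=1$ and Corollary~\ref{corX} we get $|F^0(iy)|\ge cy^\theta$ for $0<y<1$, so $F^0(0)\ne0$. By \eqref{sym}, $F^0(0)$ is a real multiple of $(1,-1)^T$. Setting $\lambda=0$ in the equation now shows that $\mu_0=-\alpha$. The matrices $j+\alpha+\alpha\sigma_1$, $j\ge1$, are invertible, so $F^0(0)$ determines the Taylor series of $F^0$. The recurrence relations for Bessel functions then give
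\[
F^0(\lambda)=c_0\,\lambda^{\frac12-\alpha}\begin{pmatrix}J_{\alpha-\frac12}(\lambda)+iJ_{\alpha+\frac12}(\lambda)\\-J_{\alpha-\frac12}(\lambda)+iJ_{\alpha+\frac12}(\lambda)\end{pmatrix},\qquad c_0\in\R .
\]
As $x\to+\infty$, $x^{2\alpha}|F^0_2(x)|^2\to2c_0^2/\pi$. By Proposition~\ref{propX}(1) and Fatou's lemma, $|x|^\alpha|F_2^0|-1$ is square integrable, so $c_0^2=\pi/2$. The sign of $c_0$ does not affect \eqref{defK}, and we conclude that
\begin{equation}\label{limbessel}
\mathbb K^{\rm PV}_\alpha(u,v;\tau)\to\mathbb K^{\rm Bessel}_\alpha(u,v),\qquad\tau\to0 .
\end{equation}
The convergence is locally uniform for $u,v\in\R$ if $\alpha\ge0$, and for $u,v\in\R\setminus\{0\}$ if $\alpha<0$.

\section{RH problem for orthogonal polynomials}\label{sec3}

Fix $r\in(0,1)$ so that $V$ and $\psi_V$ are analytic on $|z|\le2r$ and $|\psi_V(z)-\psi_V(0)|\le\psi_V(0)/2$ there. From now on, $n\ge2$ and $0<|z_0|\le r/4$. Up to a constant left factor, the Fokas--Its--Kitaev matrix~\cite{FIK} is
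\[
Y(z)=\begin{pmatrix}p_n(z)&\displaystyle\frac1{2\pi i}\int_\R\frac{p_n(x)w(x)}{x-z}\,dx\\[3mm]-2\pi i\gamma\,p_{n-1}(z)&\displaystyle-\gamma\int_\R\frac{p_{n-1}(x)w(x)}{x-z}\,dx\end{pmatrix}.
\]
It has determinant $1$, and it satisfies conditions (a), (b) and (d) of Section~\ref{sec2} with $w$, $z_0$ in place of $\omega$, $\rho$. By orthogonality, every polynomial $P$ of degree at most $k$ satisfies
\begin{equation}\label{move}
P(z)\int_\R\frac{p_k(x)w(x)}{x-z}\,dx=\int_\R\frac{P(x)p_k(x)w(x)}{x-z}\,dx .
\end{equation}

\subsection{Differential identity}

In the disk $|z|<2r$, put
\[
\eta(z)=-\frac n2V'(z)+\frac{\alpha z}{z^2-t},\qquad\mathcal A=Y'Y^{-1}+\eta\,Y\sigma_3Y^{-1}.
\]
On the real line $\eta=w'/(2w)$. So $\mathcal A$ is locally the logarithmic derivative of $Yw^{\sigma_3/2}$, whose jump is constant. Hence $\mathcal A$ is analytic in the disk except at $\pm z_0$.

\begin{Prop}\label{propdiff}
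Let $\mathcal L(t)=\log\widehat Z_n(t)-\frac{n\alpha}2\big(V(z_0)+V(-z_0)\big)$. For all $\alpha>-1/2$,
\begin{equation}\label{diff}
2t\,\mathcal L'(t)=-\alpha^2+\frac1{2\pi i}\oint_{|z|=r}\frac z2\Tr\mathcal A(z)^2\,dz .
\end{equation}
\end{Prop}

\begin{proof}
By \eqref{move} and \eqref{CD},
\[
W(z):=(Y^{-1}Y')_{11}=Y_{22}Y_{11}'-Y_{12}Y_{21}'=\int_\R\frac{K_n(x,x)}{z-x}\,dx .
\]
Suppose first that $t<0$ or $\alpha>2$. Then $Y$ and $Y'$ are bounded near $\pm z_0$, and $W$ is continuous at these points. Differentiating \eqref{Z} gives
\[
2t\,\partial_t\log\widehat Z_n=\int_\R\frac{2\alpha t}{t-x^2}K_n(x,x)\,dx=\alpha z_0\big(W(z_0)-W(-z_0)\big).
\]
Since $\frac12\Tr\mathcal A^2-\eta^2=\frac12\Tr(Y^{-1}Y')^2+2\eta W$, the right side is the sum of the residues of $z(\frac12\Tr\mathcal A^2-\eta^2)$ at $\pm z_0$. The residues of $z\eta^2$ add up to $\alpha^2-\frac{n\alpha}2z_0(V'(z_0)-V'(-z_0))$. This proves \eqref{diff} in these cases.

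For $t>0$ and general $\alpha$, divide \eqref{diff} by $2t$ and integrate over $[t_1,t_2]\subset(0,r^2/16]$. The moments of $w$ are continuous in $(t,\alpha)$ and holomorphic for $\Re\alpha>-1/2$. The same holds for the Cauchy transforms of $x^jw$ and their derivatives on the two closed halves of the circle, because $w$ is analytic near $\pm r$. The Hankel determinants of $w$ are positive for real $\alpha$. So both sides of the integrated identity are real analytic in $\alpha\in(-1/2,\infty)$. They agree for $\alpha>2$, hence for all $\alpha>-1/2$. Differentiating in $t_2$ gives \eqref{diff}.
\end{proof}

\subsection{An upper bound for $Y$}

\begin{Lemma}\label{lemQ}
There are monic polynomials $Q_k$ of each degree $k\ge1$, and constants independent of $k$, such that
\[
|Q_k(z)|\le Ce^{kU(z)}\quad(z\in\C),\qquad|Q_k(z)|\ge c\,|\Im z|^2e^{kU(z)}\quad(|z|\le1).
\]
\end{Lemma}

\begin{proof}
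Cut $[a,b]$ into consecutive intervals $I_1,\dots,I_k$ of $\mu_V$-mass $1/k$. Let $y_j=k\int_{I_j}y\,d\mu_V(y)$ and $Q_k(z)=\prod_j(z-y_j)$. Then
\[
\log|Q_k(z)|-kU(z)=\sum_{j=1}^k\Delta_j(z),\qquad\Delta_j(z)=k\int_{I_j}\log\Big|\frac{z-y_j}{z-y}\Big|\,d\mu_V(y).
\]
The sum of the $|\Delta_j(z)|$ is at most the total variation of $y\mapsto\log|z-y|$ on $[a,b]$. For $|z|\le1$ this is at most $2\log(C/|\Im z|)$, which gives the lower bound.

The left side is harmonic off $[a,b]$, including at infinity, so it suffices to prove the upper bound at a point $x\in I_l$. By \eqref{density},
\[
|I_j|\asymp k^{-2/3}\min(j,k+1-j)^{-1/3},\qquad k\psi_V\le C/|I_j|\quad\text{on }I_j .
\]
In particular $|I_i|\ge c\,|I_j|(1+|i-j|)^{-1/3}$. If $|j-l|\le1$, then $|x-y_j|\le C|I_j|$, and the bound on $k\psi_V$ gives $\Delta_j(x)\le C$. If $|j-l|\ge2$, adding the lengths of the intervals in between gives $\dist(x,I_j)\ge c\,|j-l|^{2/3}|I_j|$. Expand the integrand of $\Delta_j$ around $y=y_j$. The linear term integrates to zero, so
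\[
|\Delta_j(x)|\le|I_j|^2/\dist(x,I_j)^2\le C|j-l|^{-4/3}.
\]
The sum over $j$ is therefore bounded above.
\end{proof}

\begin{Prop}\label{propY}
For $|z|=r$ we have $\|Y(z)e^{-nU(z)\sigma_3}\|\le C|\Im z|^{-3}$.
\end{Prop}

\begin{proof}
Let $k\in\{n-1,n\}$. The function $U$ is continuous and bounded below. By Lemma~\ref{lemQ}, \eqref{EL} and the growth of $V$,
\begin{equation}\label{Qnorm}
\kappa_k^{-2}\le\int_\R Q_k^2\,w\,dx\le C\int_\R e^{2U-V}|x^2-t|^\alpha dx\le C .
\end{equation}
The first inequality is the extremal property of the monic orthogonal polynomial.

Let $g(z)=\int\log(z-y)\,d\mu_V(y)$ and fix an integer $\nu\ge|\alpha|$. The function
\[
p_k(z)\,(z^2-t)^\nu e^{-(k+2\nu+1)g(z)}
\]
is analytic off $[a,b]$ and behaves like $\kappa_k/z$ at infinity. By \eqref{EL}, its boundary values on $[a,b]$ are at most $C|p_k|w^{1/2}$ in modulus, so their $L^1$ norms are at most $C$. By Cauchy's formula, the function is bounded by $C/\dist(z,[a,b])$. Letting $z\to\infty$ gives $\kappa_k\le C$, so $\gamma\le C$ by \eqref{Qnorm}. Taking $|z|=r$ gives $|p_k(z)|\le Ce^{nU(z)}/|\Im z|$. This bounds the first column.

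For the second column, use \eqref{move} with $P=Q_k$, then the Cauchy--Schwarz inequality, \eqref{Qnorm} and Lemma~\ref{lemQ}:
\[
\Big|\int_\R\frac{p_k(x)w(x)}{x-z}\,dx\Big|\le\frac C{|\Im z|\,|Q_k(z)|}\le\frac{Ce^{-nU(z)}}{|\Im z|^3}.\qedhere
\]
\end{proof}

\section{Asymptotic analysis as $n\to\infty$}\label{sec4}

\subsection{Exact factorization at the origin}

For $|z|<2r$, define
\[
\varphi(z)=\pi\int_0^z\psi_V(\zeta)\,d\zeta,\qquad\lambda(z)=n\Big(\varphi(z)-\frac{\varphi(z_0)+\varphi(-z_0)}2\Big),\qquad\rho=\lambda(z_0).
\]
Then $\lambda$ is real on the real line, $\lambda(-z_0)=-\rho$, and $s=-4i\rho=s_{n,t}$. By the choice of $r$, all difference quotients of $\lambda$ lie in the disk with center $n\pi\psi_V(0)$ and radius $n\pi\psi_V(0)/2$. So $\rho$ is a positive multiple of $z_0$, $\Im\lambda(z)$ has the sign of $\Im z$, and
\begin{equation}\label{sizes}
|\rho|\asymp n|z_0|,\qquad|\lambda(z)\mp\rho|\asymp n|z\mp z_0|,\qquad|\Im\lambda(z)|\asymp n|\Im z| .
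\end{equation}
On $(-2r,2r)$ we have $\Re g_+=V/2$ and $\Im g_+=\text{const}-\varphi$. Hence $g-V/2+i\varphi$ is an imaginary constant in the upper half-disk, and by symmetry
\begin{equation}\label{U}
nU(z)=\frac n2\Re V(z)+|\Im\lambda(z)|,\qquad|z|<2r .
\end{equation}
The function
\[
f(z)=\frac n2V(z)+\frac\alpha2\log\frac{\lambda(z)^2-\rho^2}{z^2-t},
\]
with the principal logarithm, is analytic in the disk and satisfies $w(x)e^{2f(x)}=\omega(\lambda(x))$ for real~$x$. We define $E$ by
\begin{equation}\label{factor}
Y(z)=E(z)\,X(\lambda(z))\,e^{f(z)\sigma_3}.
\end{equation}

\begin{Prop}\label{propE}
The matrix $E$ is analytic for $|z|<2r$, and $\det E=1$. There is $n_0$ such that $E$, $E^{-1}$ and $E'$ are bounded on $|z|\le r/4$, uniformly for $n\ge n_0$ and $0<|z_0|\le r/4$.
\end{Prop}

\begin{proof}
The matrices $Ye^{-f\sigma_3}$ and $X(\lambda)$ have determinant $1$ and the same jump, so $E$ has determinant $1$ and no jump. If $t>0$, condition (d) gives $E=\bigO(|z\mp z_0|^{-1/2})$, so the singularities at $\pm z_0$ are removable.

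Let $|z|=r$. By \eqref{sizes}, $|e^f|\asymp n^\alpha e^{n\Re V/2}$ and $|D(\lambda)|\asymp n^\alpha e^{-|\Im\lambda|}$. So \eqref{U} gives $|D(\lambda)e^{-f}|\asymp e^{-nU}$. Also $|\lambda\mp\rho|\ge L$ once $n\ge n_0$. Propositions \ref{propY} and \ref{propX}(2) now yield
\[
\|E(z)\|\le\big\|Y(z)\big(D(\lambda)e^{-f}\big)^{\sigma_3}\big\|\;\big\|\big(X(\lambda)D(\lambda)^{\sigma_3}\big)^{-1}\big\|\le C|\Im z|^{-5}.
\]
Lemma~\ref{lemdisc} bounds $E$, and hence $E^{-1}$, on $|z|\le r/2$. Cauchy's estimates bound $E'$ on $|z|\le r/4$.
\end{proof}

\subsection{Proof of Theorem \ref{thmK}}

For fixed $n$ the moments of $w$ are continuous in $t$, so it suffices to consider $t\ne0$. By \eqref{factor}, the first column of $\sqrt{w(x)}\,Y(x)$ is $E(x)\Phi(\lambda(x))$. Proposition~\ref{propE} gives $E(y)^{-1}E(x)=I+\bigO(x-y)$. So for real $x,y$ near $0$, \eqref{CD} becomes
\begin{align*}
K_n(x,y)&=\frac{\det\big(E(y)\Phi(\lambda(y)),\,E(x)\Phi(\lambda(x))\big)}{2\pi i(x-y)}\\
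&=\frac{\lambda(x)-\lambda(y)}{\pi(x-y)}\,\mathbb K_\alpha^{\rm PV}\Big(\frac{\lambda(x)}\pi,\frac{\lambda(y)}\pi;16\rho^2\Big)+\bigO\big(|\Phi(\lambda(x))|\,|\Phi(\lambda(y))|\big).
\end{align*}
Take $x=u/(n\psi_V(0))$ and $y=v/(n\psi_V(0))$ with $u,v$ bounded. The prefactor is then $n\psi_V(0)+\bigO(1)$, and
\[
\lambda(x)=\lambda(0)+\pi u+\bigO(n^{-1}),\qquad\lambda(0)=\bigO\big(|\rho|\,|t|^{1/2}\big),\qquad16\rho^2=\tau_{n,t}\big(1+\bigO(t)\big).
\]

If $\tau_{n,t}\to\pm\infty$, Section~\ref{secsine} applies with $\lambda_0=\lambda(0)$. It shows that the error term in $K_n$ is bounded, and \eqref{limsine} gives the result.

In the other two cases $\lambda(0)\to0$, and Corollary~\ref{corX} bounds the error term on the compact sets allowed in the theorem. If $\tau_{n,t}\to0$, the result follows from \eqref{limbessel}. If $\tau_{n,t}\to\tau\ne0$, it follows from the continuity of $F$ in $\rho$ (Section~\ref{secdict}), which is locally uniform in $\lambda\in\C$ by Corollary~\ref{corX} and Vitali's theorem.\qed

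\subsection{Proof of Theorem \ref{thmZ}}

Take $t_0=r^2/16$, and write $\delta=|z_0|$ and $B=E^{-1}E'$. Since $\eta+f'=\alpha\lambda\lambda'/(\lambda^2-\rho^2)$, formulas \eqref{factor} and \eqref{defA} give $\mathcal A=E\big(B+\lambda'A(\lambda)\big)E^{-1}$. The integrand in \eqref{diff} is therefore
\[
\frac z2\Tr B^2+z\lambda'\Tr\big(BA(\lambda)\big)+\frac z2(\lambda')^2\Tr A(\lambda)^2 .
\]
The first term is analytic. By Proposition~\ref{propE}, \eqref{Aform} and \eqref{sizes}, the residues of the second term add up to
\[
z_0\Tr\big(B(z_0)A_1\big)-z_0\Tr\big(B(-z_0)A_2\big)=\bigO\big(\delta+\delta(n\delta)^{-\theta}\big).
\]
For the third term we use \eqref{trA}. At $\pm z_0$, the residue of $z(\lambda')^2/(\lambda\mp\rho)^2$ is
\[
1\pm z_0\,\frac{\lambda''(\pm z_0)}{\lambda'(\pm z_0)}=1+\bigO(\delta).
\]
Since $\rho=\frac n2(\varphi(z_0)-\varphi(-z_0))$, the two residues of $z(\lambda')^2/(\lambda^2-\rho^2)$ add up to
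\[
\frac{z_0\big(\lambda'(z_0)+\lambda'(-z_0)\big)}{2\rho}=\frac\delta s\frac{ds}{d\delta}=1+\bigO(\delta).
\]
The third term thus contributes
\[
\frac{\alpha^2}2+\Big(H(s)-\frac{\alpha^2}2\Big)\frac\delta s\frac{ds}{d\delta}+\bigO(\delta)=\alpha^2+\big(H(s)-\alpha^2\big)\frac\delta s\frac{ds}{d\delta}+\bigO(\delta).
\]
No bound on $H$ is needed here, because its coefficient is kept exact.

With the sign of $t$ fixed we have $2t\,\partial_t=\delta\,\partial_\delta$, so Proposition~\ref{propdiff} now reads
\[
\frac{d\mathcal L}{d\delta}=\frac{H(s)-\alpha^2}s\,\frac{ds}{d\delta}+\bigO\big(1+(n\delta)^{-\theta}\big).
\]
The function $\mathcal L$ is continuous at $t=0$ and $\theta<1$, so we may integrate from $\delta=0$:
\[
\mathcal L(t)-\mathcal L(0)=\int_0^{s_{n,t}}\frac{H(s)-\alpha^2}s\,ds+\bigO\big(\delta+\delta^{1-\theta}n^{-\theta}\big).
\]
Finally, $\delta^{1-\theta}n^{-\theta}\le\delta+n^{-1}$ and $H(s)=\sigma_\alpha^\pm(s)+\alpha s/2$. This proves \eqref{main}.\qed

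\end{document}
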